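\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cP}{{\mathcal{P}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\dd}{\mathrm{d}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Szeg\H o--Widom Asymptotics on Circular Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eichinger determined the asymptotics of the polynomials that are bounded by one on a circular arc and maximal at a prescribed point, and of the corresponding upper envelope. We give a short, self-contained proof of both results. Earlier proofs use either an exact formula for the extremal polynomials or an analysis of discrete orthogonal polynomials. We replace these by an inequality of Visser type, which follows from one application of the maximum principle. The only other tools are Montel's theorem and the Poisson formula. The argument treats all points of the complement of the arc at once and applies unchanged to rational functions with prescribed poles.
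\end{abstract}

\section{Introduction}

In a Chebyshev problem it is often easy to write down good trial polynomials. The difficulty is to show that no polynomial does better and that the true extremals resemble the trial ones. On the real line the alternation theorem serves this purpose; see \cite{CSZ}. For smooth Jordan curves the maximum principle suffices \cite{Wid}. For a curved arc there is no alternation theorem, and the usual bound from the maximum principle is not sharp. In this paper we show that a refined form of that bound is sharp for the circular arcs
\[
A_\alpha=\{e^{i\theta}:\ |\theta|\le\alpha\},\qquad 0<\alpha<\pi .
\]

Thiran and Detaille \cite{TD} proved that the monic Chebyshev polynomials $T_n$ of $A_\alpha$ satisfy
\begin{equation}\label{eq:TD}
\|T_n\|_{A_\alpha}\sim\cot(\alpha/4)\capa(A_\alpha)^{n+1},
\end{equation}
where $\|\cdot\|_{A_\alpha}$ is the sup-norm, $\capa$ is the logarithmic capacity, and $\sim$ means that the ratio tends to one. Eichinger \cite{Eic} then found the asymptotics of $T_n$ itself, of the polynomials extremal at other points, and of the upper envelope. We know of two routes to results of this kind.
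\begin{itemize}
\item[(i)] The proof in \cite{Eic} starts from Yuditskii's exact solution \cite{Yud} of the problem of degree $n$, which is expressed through Green's functions of an $n$-dependent doubly connected domain. Christiansen, Eichinger, Rubin and Zinchenko \cite{CERZ} extend this method to weights. See also \cite{EY} for the related Ahlfors problem.
\item[(ii)] Buchecker, Eichinger, Rubin and Wennman \cite{BERW} treat $T_n$ on an arbitrary analytic arc. They obtain the sharp lower bound for the norm from discrete orthogonal polynomials on the zeros of a ``dual Faber polynomial''. The asymptotics of $T_n$ then come from a stability estimate and a Marcinkiewicz--Zygmund inequality.
\end{itemize}
The proof below needs neither the exact solution nor any discrete measure, and it uses no result from these papers.

To state the theorems, put $\Omega_\alpha=\overline\C\setminus A_\alpha$. Let $b$ be the conformal map of $\Omega_\alpha$ onto the unit disc with $b(\infty)=0$ and $\lim_{u\to\infty}ub(u)>0$. This limit equals $\capa(A_\alpha)$, and $-\log|b|$ is the Green's function $g_{\Omega_\alpha}(\cdot,\infty)$. We write $\cP_n$ for the polynomials of degree at most $n$ and set
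\[
\cP_{n,\alpha}=\{P\in\cP_n:\ \|P\|_{A_\alpha}\le1\},\qquad
L_n(u)=\max_{P\in\cP_{n,\alpha}}|P(u)| .
\]
For $P\in\cP_n$ the product $b^nP$ is analytic in all of $\Omega_\alpha$. Given $u_0\in\Omega_\alpha$, let $P_{n,u_0}$ be any maximizer of $|(b^nP)(u_0)|$ in the compact set $\cP_{n,\alpha}$, normalized by $(b^nP_{n,u_0})(u_0)>0$. Thus $|P_{n,u_0}(u_0)|=L_n(u_0)$ for finite $u_0$, and $P_{n,\infty}=T_n/\|T_n\|_{A_\alpha}$. With the principal branch of the root, let
\[
\lambda=\lambda(u)=\Big(\frac{ue^{i\alpha}-1}{u-e^{i\alpha}}\Big)^{1/4},\qquad \lambda_0=\lambda(u_0).
\]

\begin{theorem}\label{thm:SW}
For every $u_0\in\Omega_\alpha$,
\begin{equation}\label{eq:SW}
\lim_{n\to\infty}b(u)^nP_{n,u_0}(u)
=\frac{\overline{\lambda}_0}{2\lambda_0}
\left(\frac{\lambda^2+\lambda_0^2}{\lambda^2+|\lambda_0|^2}\right)^2
\end{equation}
uniformly on compact subsets of $\Omega_\alpha$.
\end{theorem}

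\begin{theorem}\label{thm:env}
Let $k(u,u_0)=2\lambda\overline\lambda_0/(\lambda+\overline\lambda_0)^2$. Then
\[
L_n(u)\sim e^{ng_{\Omega_\alpha}(u,\infty)}k(u,u)
\]
uniformly on compact subsets of $\C\setminus A_\alpha$.
\end{theorem}

These are the two main theorems of \cite{Eic}. There the limit \eqref{eq:SW} is stated for $|u_0|<1$, up to a unimodular constant and in a longer form. We compare the formulas, and correct a misprinted sign, in the remark at the end of the paper.

Our key step, Lemma \ref{lem:key}, is a half-plane version of the classical inequality
\[
|p(z)|+\big|z^n\overline{p(1/\overline z)}\big|\le(1+|z|^n)\max_{|\zeta|=1}|p(\zeta)|,\qquad p\in\cP_n,
\]
which at $z=0$ is Visser's inequality \cite{Vis}. This inequality and its proof are well known; cf.\ \cite{GR}, and \cite{GM} for rational functions. What appears to be new is that it disposes of the difficult half of the problem on an arc. The other two steps adapt known ideas. Lemma \ref{lem:trial} is a version of Widom's weighted Faber polynomials \cite[\S11]{Wid}. The limiting extremal problem of Lemma \ref{lem:limit} is posed and solved for $u_0=\infty$, by the same mean value argument, in \cite[Section 3]{BERW}.

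It is pointed out in \cite{Eic} that the same limits occur for rational functions with prescribed poles. We prove this as Theorem \ref{thm:rat}.

\section{Szeg\H o--Widom asymptotics}\label{sec:SW}

We work in the variable $t=\lambda^2$. The M\"obius map $\lambda^4$ sends $e^{i\theta}$ to $\sin\frac{\theta+\alpha}2\big/\sin\frac{\theta-\alpha}2$, so it sends $A_\alpha$ onto $[-\infty,0]$. Hence $t$ maps $\Omega_\alpha$ conformally onto $\bbH_+=\{t:\ \Re t>0\}$. With $a=t(\infty)=e^{i\alpha/2}$ we have
\begin{equation}\label{eq:ub}
u=\frac{a^2t^2-1}{t^2-a^2},\qquad b=\gamma\,\frac{t-a}{t+\overline a},\quad|\gamma|=1 .
\end{equation}
By the first formula, the elements of $\cP_n$ are exactly the functions $P=Q(t^2)/(t^2-a^2)^n$ with $Q\in\cP_n$. By the second,
\[
b^nP=\gamma^n\frac{Q(t^2)}{E_n(t)},\qquad E_n(t)=(t+a)^n(t+\overline a)^n .
\]
The arc corresponds to $i\R\cup\{\infty\}$, where $|b|=1$. Therefore $P\mapsto b^nP$ maps $\cP_{n,\alpha}$ onto the unit ball of the space
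\[
\cE_n=\{q/E_n:\ q\text{ an even polynomial},\ \deg q\le\deg E_n\},\qquad
\|f\|=\sup_{i\R}|f| .
\]

The three lemmas below use only the following properties of $E_n$.
\begin{itemize}
\item[(E)] $E_n$ is a real polynomial without zeros in $\Re t\ge0$, and the functions $B_n(t)=E_n(-t)/E_n(t)$ tend to $0$ uniformly on compact subsets of $\bbH_+$.
\end{itemize}
They hold here because $B_n=B_1^n$ and $|B_1|<1$ in $\bbH_+$. Since $E_n$ is real, $|B_n|=1$ on $i\R$. Every $f\in\cE_n$ satisfies $|f|\le\|f\|$ in $\bbH_+$ by the maximum principle, and, its numerator being even,
\begin{equation}\label{eq:sym}
f(t)=B_n(t)f(-t).
\end{equation}

\begin{lemma}\label{lem:key}
If $f\in\cE_n$ and $\|f\|\le1$, then
\[
|f(t)|+|f(\overline t)|\le1+|B_n(t)|,\qquad t\in\bbH_+ .
\]
\end{lemma}

\begin{proof}
For $|\zeta|>1$ the rational function
\[
\Theta(t)=\frac{\overline{f(\overline t)}-\overline\zeta B_n(t)}{f(t)-\zeta}
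\]
is bounded in $\Re t\ge0$, because $|f|\le1$ there. On $i\R$ we have $\overline t=-t$, so \eqref{eq:sym} gives $\overline{f(\overline t)}=B_n(t)\overline{f(t)}$ and hence $|\Theta|=1$. By the maximum principle $|\Theta|\le1$ in $\bbH_+$, and so
\[
|f(\overline t)|\le|f(t)-\zeta|+|\zeta||B_n(t)| .
\]
For fixed $t$ choose the argument of $\zeta$ so that $|f(t)-\zeta|=|\zeta|-|f(t)|$, and let $|\zeta|\downarrow1$.
\end{proof}

Now put $t_0=\lambda_0^2$ and $r=|t_0|$. The right-hand side of \eqref{eq:SW} is
\[
F(t)=\frac{r}{2t_0}\Big(\frac{t+t_0}{t+r}\Big)^2 .
\]
Both $F$ and $1/F$ are bounded in $\bbH_+$, and
\begin{equation}\label{eq:Ft0}
F(t_0)=\frac{2rt_0}{(t_0+r)^2}=\frac{r}{r+\Re t_0}>0 .
\end{equation}
For $y\in\R$ the parallelogram law gives
\begin{equation}\label{eq:par}
|F(iy)|+|F(-iy)|=\frac{|t_0+iy|^2+|t_0-iy|^2}{2(r^2+y^2)}=1 .
\end{equation}

\begin{lemma}\label{lem:trial}
There are $\varphi_n\in\cE_n$ with $\limsup\|\varphi_n\|\le1$ and $\varphi_n(t_0)\to F(t_0)$.
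\end{lemma}

\begin{proof}
If $t_0=r$, then $F\equiv\frac12$ and we take $\varphi_n=(1+B_n)/2$. Let $t_0\ne r$, and let $S_n$ be the principal part of $B_n(t)F(-t)$ at its pole $t=r$. The two coefficients of $S_n$ are fixed linear combinations of $B_n(r)$ and $B_n'(r)$. By (E), $S_n\to0$ uniformly on $i\R$ and at $\pm t_0$. Put
\[
G_n=F-S_n,\qquad \varphi_n(t)=G_n(t)+B_n(t)G_n(-t).
\]
The rational function
\[
E_n(t)\varphi_n(t)=E_n(t)G_n(t)+E_n(-t)G_n(-t)
\]
is even, is $O(t^{\deg E_n})$ at infinity, and can have finite poles only at $\pm r$. It has none at $r$ by the choice of $S_n$, and hence none at $-r$. Thus $\varphi_n\in\cE_n$. By \eqref{eq:par}, $\|\varphi_n\|\le1+2\sup_{i\R}|S_n|\to1$. Finally, $\varphi_n(t_0)\to F(t_0)$ because $S_n(\pm t_0)\to0$ and $B_n(t_0)\to0$.
\end{proof}

We recall Fatou's theorem: a bounded analytic function $\psi$ in $\bbH_+$ has boundary values $\psi(iy)=\lim_{x\downarrow0}\psi(x+iy)$ for almost every $y$, and it is their Poisson integral \cite[Chapter I]{Gar}. In particular,
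\[
\psi(t_0)=\int_\R\psi(iy)\,\dd\omega(y),\qquad
\dd\omega(y)=\frac{\Re t_0}{\pi}\frac{\dd y}{|t_0-iy|^2},
\]
and $\omega$ is a probability measure.

\begin{lemma}\label{lem:limit}
Let $f$ be analytic in $\bbH_+$ with $|f(t)|+|f(\overline t)|\le1$ there. If $f(t_0)$ is real and $f(t_0)\ge F(t_0)$, then $f=F$.
\end{lemma}

\begin{proof}
The function $\psi=f/F$ is bounded and analytic in $\bbH_+$. By \eqref{eq:par}, the boundary values of $f$ satisfy
\[
|f(iy)|+|f(-iy)|\le|F(iy)|+|F(-iy)|\quad\text{a.e.}
\]
The measure
\[
\dd\mu(y)=\frac{\dd\omega(y)}{|F(iy)|}
=\frac{2\Re t_0}{\pi}\,\frac{(r^2+y^2)\,\dd y}{|t_0-iy|^2|t_0+iy|^2}
\]
is invariant under $y\mapsto-y$. Integrating the last inequality against $\mu$ therefore gives $\int|f|\,\dd\mu\le\int|F|\,\dd\mu$, and so
\[
1\le\psi(t_0)=\int\Re\psi\,\dd\omega\le\int|\psi|\,\dd\omega
=\int|f|\,\dd\mu\le\int|F|\,\dd\mu=1 .
\]
Equality holds throughout. Hence $\psi(t_0)=1$, and $\Re\psi=|\psi|$ almost everywhere on $i\R$. The boundary values of $\psi$ are thus real, so $\Im\psi\equiv0$ by the Poisson formula. It follows that $\psi\equiv1$.
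\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
The function $f_n=b^nP_{n,u_0}$ maximizes $|f(t_0)|$ in the unit ball of $\cE_n$, and $f_n(t_0)>0$. Comparison with $\varphi_n/\|\varphi_n\|$ from Lemma \ref{lem:trial} gives
\[
\liminf_{n\to\infty} f_n(t_0)\ge F(t_0).
\]
Since $|f_n|\le1$ in $\bbH_+$, Montel's theorem shows that every subsequence has a further subsequence converging locally uniformly to some $f$. Then $f(t_0)\ge F(t_0)$, and Lemma \ref{lem:key} together with (E) gives $|f(t)|+|f(\overline t)|\le1$. By Lemma \ref{lem:limit}, $f=F$. Hence the whole sequence converges to $F$.
\end{proof}

The choice $u_0=\infty$ yields the asymptotics of the Chebyshev polynomials and of their norms.

\begin{corollary}\label{cor:cheb}
The relation \eqref{eq:TD} holds, and uniformly on compact subsets of $\Omega_\alpha$,
\[
\lim_{n\to\infty}\frac{b(u)^nT_n(u)}{\capa(A_\alpha)^n}
=\left(\frac{1+a}{2a}\cdot\frac{t+a}{t+1}\right)^2 .
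\]
\end{corollary}

\begin{proof}
Here $t_0=a$, $r=1$ and $f_n(a)=\capa(A_\alpha)^n/\|T_n\|_{A_\alpha}$. The displayed formula says that $f_n/f_n(a)\to F/F(a)$. From \eqref{eq:ub},
\[
\capa(A_\alpha)=\lim_{t\to a}|ub|=\frac{|a^4-1|}{2|a+\overline a|}=\sin(\alpha/2).
\]
By \eqref{eq:Ft0}, $1/f_n(a)\to1+\cos(\alpha/2)=\cot(\alpha/4)\sin(\alpha/2)$, which is \eqref{eq:TD}.
\end{proof}

\section{The Upper Envelope and Rational Functions}

The asymptotics of the envelope are obtained by evaluating the limit function at the extremal point.

\begin{proof}[Proof of Theorem \ref{thm:env}]
Theorem \ref{thm:SW} at $u=u_0$ gives
\[
e^{-ng_{\Omega_\alpha}(u_0,\infty)}L_n(u_0)=f_n(t_0)\to F(t_0)
=\frac{2|\lambda_0|^2}{(\lambda_0+\overline\lambda_0)^2}=k(u_0,u_0)>0 .
\]
Each function $|b|^nL_n$ is a supremum of moduli of analytic functions bounded by one in $\Omega_\alpha$. By Cauchy's estimates these suprema are locally equicontinuous, so the convergence is uniform on compact sets.
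\end{proof}

We turn to rational functions. For each $n$ let $C_n$ be a finite list of points of $\Omega_\alpha$, with repetitions allowed. Let $\cF_{n,\alpha}$ consist of the rational functions that are bounded by one on $A_\alpha$ and whose poles lie in $C_n$, with orders not exceeding the multiplicities in the list. Put $\cB_n=\prod_{c\in C_n}b_c$, where $b_c$ maps $\Omega_\alpha$ conformally onto the unit disc with $b_c(c)=0$. Let $R_{n,u_0}$ maximize $|(\cB_nR)(u_0)|$ in $\cF_{n,\alpha}$, normalized so that $(\cB_nR_{n,u_0})(u_0)>0$.

\begin{theorem}\label{thm:rat}
Suppose that $\cB_n\to0$ uniformly on compact subsets of $\Omega_\alpha$. Then for every $u_0\in\Omega_\alpha$ the functions $\cB_nR_{n,u_0}$ converge to the right-hand side of \eqref{eq:SW}, uniformly on compact subsets of $\Omega_\alpha$. In particular,
\[
\lim_{n\to\infty}\max_{R\in\cF_{n,\alpha}}|(\cB_nR)(u_0)|=k(u_0,u_0).
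\]
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_N\in\bbH_+$ be the values of $t$ at the points of $C_n$. The rational functions with the permitted poles are $Q(t^2)/\prod_j(t^2-a_j^2)$ with $Q\in\cP_N$, and $\cB_n$ is a unimodular multiple of $\prod_j(t-a_j)/(t+\overline a_j)$. So $R\mapsto\cB_nR$ maps $\cF_{n,\alpha}$ onto the unit ball of the space $\cE_n$ formed with
\[
E_n(t)=\prod_{j=1}^N(t+a_j)(t+\overline a_j).
\]
Since $|t-\overline a_j|<|t+a_j|$ in $\bbH_+$, we have $|B_n|\le|\cB_n|$ there, and (E) holds. The proof of Theorem \ref{thm:SW} now applies word for word.
\end{proof}

The case considered in \cite{Eic} is the one in which $C_n$ consists of $n$ copies of a fixed finite set.

\begin{remark}
\begin{itemize}
\item[(i)] In \cite{Eic} the limit in Theorem \ref{thm:SW} is written, for $|u_0|<1$, as a unimodular multiple of
\begin{equation}\label{eq:long}
\frac12\left(1+\frac{h(\lambda,\lambda_0)}{h(\lambda_0,\lambda_0)}\right)
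\frac{\lambda^2-|\lambda_0|^2}{\lambda^2+|\lambda_0|^2}\,
\frac{\lambda^2+\lambda_0^2}{\lambda^2-\overline\lambda_0^{\,2}},
\end{equation}
where $h(\lambda,\lambda_0)=\lambda^2/(\lambda^4-|\lambda_0|^4)$. Since
\[
1+\frac{h(\lambda,\lambda_0)}{h(\lambda_0,\lambda_0)}
=1+\frac{t(t_0-\overline t_0)}{t^2-r^2}
=\frac{(t+t_0)(t-\overline t_0)}{t^2-r^2},
\]
the expression \eqref{eq:long} equals $\frac12(t+t_0)^2/(t+r)^2=(t_0/r)F(t)$, in agreement with \eqref{eq:SW}.

In the arXiv version of July 2016 the last denominator in \eqref{eq:long} is printed as $\lambda^2+\overline\lambda_0^{\,2}$. This is a misprint. The plus sign would multiply the modulus at $u_0$ by $|\Im t_0|/\Re t_0$, in conflict with Theorem \ref{thm:env}, and the proof of that theorem in \cite{Eic} uses the minus sign.

\item[(ii)] Section 2 of \cite{Eic} expresses the limit of $\overline{(b^nP_{n,\infty})(1/\overline u)}$ in the variable $z=(1-t^2)/(1+t^2)$. After this substitution, that expression becomes a unimodular multiple of \eqref{eq:long} with $t_0=\overline a$. Because $t(1/\overline u)=\overline{t(u)}$, this is the case $u_0=\infty$ of Theorem \ref{thm:SW}.

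\item[(iii)] Let $W$ be a polynomial of degree $m$ without zeros on $A_\alpha$. If $C_n$ consists of the zeros of $W$ and $n-m$ copies of $\infty$, then $\cF_{n,\alpha}=\{P/W:\ P\in\cP_n,\ \|P/W\|_{A_\alpha}\le1\}$. So Theorem \ref{thm:rat} also gives Szeg\H o--Widom asymptotics for the weights $1/|W|$ studied in \cite{CERZ}. On the other hand, Lemma \ref{lem:key} relies on the symmetry of a circular arc. We make no claim about the general analytic arcs or the rate of convergence treated in \cite{BERW}.
\end{itemize}
\end{remark}

\end{document}
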